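\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[The exact rate for the stochastic Allen-Cahn equation]{The exact rate of convergence of the stochastically perturbed Allen-Cahn equation to a moving front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lions and Souganidis proved that the Allen-Cahn equation forced by a mild approximation of time white noise converges, for all times, to stochastically perturbed mean curvature flow. We find the exact order of the error. If the noise is mollified at the time scale $\tau\geq K_0\ep^2|\log\ep|$ and the initial set is bounded and Lipschitz, the expected error is bounded above and below by constant multiples of $\min\{1,\sqrt\tau+\ep/\sqrt\tau+|m_\ep|\}$. Here $m_\ep=O(\ep/\tau)$ is the mean speed of a planar front, and it vanishes for symmetric potentials. The result holds in every dimension and at every positive time, whatever singularities the front has developed. The main tools are (i)~a lower gradient bound for the level-set equation which does not involve the derivative of the path, and (ii)~an approximation estimate, with no logarithmic loss, for monotone functionals of Brownian motion.
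\end{abstract}

\maketitle

\noindent{\bf AMS Class. Numbers:} 60H15, 35K57, 35D40.

\section{Introduction}

We determine how fast the solutions of a randomly forced bistable reaction-diffusion equation approach their sharp interface limit. The estimates are two-sided, and they require nothing of the front at positive times.

Fix $d\geq2$ and $T>0$. The equation is
\begin{equation}\label{ac}
u^\ep_t-\Delta u^\ep+\frac1{\ep^2}\big(f(u^\ep)-\ep\dot B^\ep(t)\big)=0\ \text{ in }\ \R^d\times(0,T],\qquad u^\ep(\cdot,0)=u^\ep_0,
\end{equation}
where $f\in C^2(\R)$ is the derivative of a balanced double well potential:
\begin{equation}\label{f}
\begin{cases}
f(\pm1)=f(0)=0,\quad f'(\pm1)>0>f'(0),\quad \int_{-1}^1f=0,\\[1mm]
uf(u)<0\ \text{ if }\ 0<|u|<1,\qquad uf(u)\geq0\ \text{ if }\ |u|\geq1.
\end{cases}
\end{equation}
The last condition serves only to control $u^\ep$ on the rare event that the forcing is large. Let $q$ be the increasing solution of $q''=f(q)$ with $q(\pm\infty)=\pm1$ and $q(0)=0$, and set
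\begin{equation}\label{ab}
\alpha=\frac{2}{\int_\R q'^2},\qquad
\beta=\frac\alpha4\Big(\frac1{f'(1)}-\frac1{f'(-1)}\Big)-\frac{\alpha^2}2\int_\R\xi\,q'(1-\alpha q')\,d\xi .
\end{equation}

Let $\cO_0\subset\R^d$ be open, with $\Gamma_0=\partial\cO_0=\partial(\R^d\setminus\overline{\cO_0})\neq\emptyset$. Let $w_0$ be the signed distance to $\Gamma_0$, positive in $\cO_0$ and truncated at $\pm1$. The initial data are deterministic and satisfy
\begin{equation}\label{data}
u_0^\ep\in C(\R^d;[-1,1]),\qquad \sgn u^\ep_0=\sgn w_0,\qquad |w_0|\leq\sigma(|u_0^\ep|),
\end{equation}
for a nondecreasing $\sigma$, independent of $\ep$, with $\sigma(0+)=0$. One can take $\sigma$ linear for well prepared data, and also for a fixed datum which vanishes transversally on a compact $\Gamma_0$ and stays away from $0$ at infinity.

The front issued from $\Gamma_0$ with outward normal velocity $-H+\dot\zeta$, where $H$ is the mean curvature and $\zeta$ is a continuous path, is the zero set of the pathwise solution of
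\begin{equation}\label{ls}
dw=\tr\big[(I-\widehat{Dw}\otimes\widehat{Dw})D^2w\big]dt+|Dw|\circ d\zeta\ \text{ in }\ \R^d\times(0,T],\qquad w(\cdot,0)=w_0,
\end{equation}
with $\hat p=p/|p|$. In the two theorems below, $w$ is the solution for $\zeta=\alpha B$, and $\chi=\sgn w$.

For the main result, $B$ is a two-sided Brownian motion with $B(0)=0$. We fix an even $\rho\in C_c^\infty(-1,1)$ with $\int\rho=1$, write $\rho_\ell=\ell^{-1}\rho(\cdot/\ell)$ and $B_\ell=\rho_\ell*B$, and assume that
\begin{equation}\label{noise}
B^\ep=B_\tau,\qquad\text{where}\quad \tau=\tau(\ep)\to0\quad\text{and}\quad\tau\geq K_0\,\ep^2|\log\ep|.
\end{equation}
Here $K_0$ is a large constant depending on $f$, $\rho$ and $d$. The lower bound on $\tau$ keeps \eqref{ac} bistable with high probability. The mean speed of a planar front is a deterministic number $m_\ep$, defined in \eqref{mdef}. We show in Lemma~\ref{drift} that
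\begin{equation}\label{m}
m_\ep=\Big(\beta\int\rho^2+o(1)\Big)\frac\ep\tau,\qquad\text{and}\qquad m_\ep=0\ \text{ if $f$ is odd}.
\end{equation}
Let $\cB_R$ be the closed ball of radius $R$ about the origin, and set
\[
r_\ep=\min\Big\{1,\ \sqrt\tau+\frac\ep{\sqrt\tau}+|m_\ep|\Big\}.
\]

\begin{theorem}\label{main}
Assume \eqref{f}, \eqref{data} with $\sigma$ linear, and \eqref{noise}. Fix $t_1\in(0,T]$.

(i) Let $\cO_0$ be bounded with Lipschitz boundary. For every sufficiently large $R$ there is $C$ such that, for all small $\ep$ and all $t\in[t_1,T]$,
\begin{equation}\label{rate}
C^{-1}r_\ep\leq\frac1{|\cB_R|}\,\E\int_{\cB_R}|u^\ep-\chi|(x,t)\,dx\leq\sup_{x\in\R^d}\E\,|u^\ep-\chi|(x,t)\leq Cr_\ep .
\end{equation}

(ii) Let $\cO_0$ be arbitrary. There is $C$ such that, for all small $\ep$ and each $(x,t)\in\R^d\times[t_1,T]$, there is a random variable $\Lambda\geq0$ with
\[
\E\Lambda\leq Cr_\ep\qquad\text{and}\qquad\E\big[|u^\ep-\chi|(x,t)\,\one_{\{|w(x,t)|>\Lambda\}}\big]\leq C\ep/\sqrt\tau .
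\]
\end{theorem}

For $\tau=\ep^\gamma$ with $0<\gamma<2$, part (i) reads as follows.
\begin{itemize}
\item If $\gamma\leq2/3$, the error is of exact order $\ep^{\gamma/2}$ for every $f$.
\item If $f$ is odd, for instance $f(u)=u^3-u$, the exact order is $\ep^{\min(\gamma,2-\gamma)/2}$. The best possible rate is $\ep^{1/2}$.
\item If $\beta\neq0$, the exact order is $\ep^{\min(\gamma/2,1-\gamma)}$ for $\gamma<1$, and $u^\ep$ does not converge to $\chi$ for $\gamma\geq1$. The best possible rate is $\ep^{1/3}$.
\end{itemize}
The upper bound in \eqref{rate} is false for general $\cO_0$; see Proposition~\ref{example}. We do not identify the largest class of initial sets for which it holds, and we do not optimize $K_0$.

The deterministic part of the proof gives an estimate for arbitrary paths and arbitrary initial fronts. We write $\|\cdot\|_T$ for the supremum norm on $[0,T]$.

\begin{theorem}\label{pathwise}
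Assume \eqref{f} and \eqref{data}. There are $b_0,\ep_0,C>0$ with the following property. Let $\ep<\ep_0$, let $B\in C([0,T])$ with $B(0)=0$, and let $B^\ep\in C^1([0,T])$ with $\ep\|\dot B^\ep\|_T\leq b_0$. Then $|u^\ep-\chi|\leq C\ep(\ep+\|\dot B^\ep\|_T)$ at every point where $t\geq C\ep^2|\log\ep|$ and
\[
|w(x,t)|\geq\sigma\big(C\ep(1+\|\dot B^\ep\|_T)\big)+C\Big(\|B^\ep-B\|_T+\ep\int_0^T|\dot B^\ep|^2dt+\ep|\log\ep|\Big).
\]
\end{theorem}

Our starting point is the theorem of Lions and Souganidis \cite{LS}. It asserts, without a rate, that $u^\ep\to\pm1$ locally uniformly in $\{\pm w>0\}$ if $B^\ep\to B$, $\ep\dot B^\ep\to0$ and $\ep\ddot B^\ep\to0$ uniformly. Their convolution example is \eqref{noise} with $\tau=\ep^\gamma$ and $\gamma<1/2$. After an integration by parts, their hypotheses give $\ep\int_0^T|\dot B^\ep|^2\to0$. Theorem~\ref{pathwise} therefore contains their conclusion for all data satisfying \eqref{data}.

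The other results on this limit that we know of hold while the front is smooth. Funaki \cite{F} treated convex curves, and Weber \cite{W} treated all dimensions for short times. Alfaro, Antonopoulou, Karali and Matano \cite{AAKM} described the generation and the thickness of the layer. Xu and Zhou \cite{XZ} recently allowed nonlinear diffusion and space dependent noise, which we do not consider, and obtained an error $O(\ep^\theta)$, for some $\theta>0$, on a short random time interval. For deterministic forcing, Bellettini and Paolini \cite{BP} estimated the error before singularities. Nochetto and Verdi \cite{NV} did so past singularities for the double obstacle problem, assuming that the gradient of the level-set function does not vanish. In Theorem~\ref{main} the noise takes the place of that assumption.

The proof has three parts. First, we show that $u^\ep$ follows the level-set flow driven by the position of an exact planar front. Fronts in random media are studied, for example, by Shen \cite{Sh}. Our barriers combine the truncated distance function of Evans, Soner and Souganidis \cite{ESS} (see also \cite{BSS,LS}) with the corrections of Fife and McLeod \cite{FM}, after a generation step in the spirit of Chen \cite{C}.

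Second, we show that $|w(x,t)|\leq\delta$ has probability $O(\delta)$. This follows from a Cameron-Martin shift and a short time lower gradient bound. For bounded forcing, gradient bounds of this type are due to Barles, Ley and Mitake \cite{BLM}. To obtain one that is independent of $\dot\zeta$, we combine a maximum principle argument like that of Ecker and Huisken \cite{EH} with the parallel surfaces used by Dirr, Luckhaus and Novaga \cite{DLN}.

Third, we replace $B_\tau$ by $B$. A pathwise comparison would cost $\|B_\tau-B\|_T$, which is of order $\sqrt{\tau|\log\tau|}$. We remove the logarithm using two facts. The solution of \eqref{ls} is monotone in the path, as observed by Gassiat and Seeger \cite{GS}, and white noise is invariant under a suitably regularized Burgers nonlinearity, as in the work of Funaki and Quastel \cite{FQ} on the KPZ equation.

Section 2 is about the dependence of \eqref{ls} on the path. Section 3 contains the barriers and the proof of Theorem~\ref{pathwise}. The probabilistic estimates are in Section 4, and Theorem~\ref{main} is proved in Section 5.

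Throughout, $\|\cdot\|_p$ is the norm of $L^p(\P)$, and $[\zeta]$ is the $\frac13$-H\"older seminorm on $[0,T]$. We set $J=[-1,T+1]$ and $h(s)=\int_0^s\one_J$, so that $h(s)=s$ on $J$. The constants $C$ do not depend on $\ep$, $\tau$, $x$ or $t$.

\section{Pathwise solutions and their dependence on the path}

For $\zeta\in C^1$, the equation in \eqref{ls} is well posed in $\mathrm{BUC}$ and has a comparison principle. It is invariant under translations and under continuous nondecreasing changes of the unknown, and it agrees with the classical motion of spheres; see \cite{CGG,ES,BSS}. For continuous $\zeta$, the pathwise solution is the uniform limit of the solutions driven by any smooth paths converging uniformly to $\zeta$ \cite[Theorem 2.1]{LS}.

Let $S^\zeta(s,t)$ be the solution operator, which depends only on the increments of $\zeta$ in $[s,t]$. We allow $\zeta(0)\neq0$, and define
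\[
w^\zeta(\cdot,t)=\zeta(0)+S^\zeta(0,t)w_0,\qquad F(\zeta)=F_{x,t}(\zeta)=w^\zeta(x,t),\qquad \cM_rg(y)=\max_{|z-y|\leq r}g(z).
\]

\begin{lemma}\label{mono}
Let $\zeta,k\in C([0,T])$ with $k\geq0$, and let $g\in\mathrm{BUC}(\R^d)$. For $s\leq t$,
\begin{equation}\label{dil}
\cM_{k(t)}S^\zeta(s,t)g\leq S^{\zeta+k}(s,t)\cM_{k(s)}g\qquad\text{and}\qquad \cM_{k(t)}w^\zeta(\cdot,t)\leq w^{\zeta+k}(\cdot,t).
\end{equation}
In particular,
\begin{equation}\label{top}
F\ \text{is nondecreasing, and}\ F(\zeta+a)=F(\zeta)+a\ \text{ for all }a\in\R .
\end{equation}
Consequently $|F_{x,t}(\zeta)-F_{x,t}(\tilde\zeta)|\leq\max_{[0,t]}|\zeta-\tilde\zeta|$.
\end{lemma}

\begin{proof}
By stability we may assume that $\zeta$ and $k$ are smooth and $k>0$. Let $z(\cdot,t)=S^\zeta(s,t)g$. Suppose that $\cM_{k(t)}z-\phi$ has a local maximum at $(y_0,t_0)$, and that the maximum defining $\cM_{k(t_0)}z$ there is attained at $x_0=y_0+k(t_0)e_0$. Then
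\[
(x,t,e)\mapsto z(x,t)-\phi(x-k(t)e,t),\qquad |e|\leq1,
\]
has a local maximum at $(x_0,t_0,e_0)$. Varying $e$ gives $e_0\cdot D\phi=|D\phi|$. The time derivative of the test function $\phi(x-k(t)e_0,t)$ is therefore $\phi_t-\dot k|D\phi|$, while its space derivatives are those of $\phi$. Hence $\cM_{k(t)}z$ is a subsolution for the path $\zeta+k$, and comparison gives the first inequality. The second follows because $\cM_{k(0)}w_0\leq w_0+k(0)$. The remaining claims are immediate.
\end{proof}

The next lemma says that, near the zero level, adding a drift to the path raises the solution at a definite rate.

\begin{lemma}\label{trans}
Let $\cO_0$ be bounded with Lipschitz boundary, and let $t_1\in(0,T]$. There are $r_0,C>0$ such that, for all $(x,t)\in\R^d\times[t_1,T]$, all $a\geq0$, and all $\zeta$ with $|\zeta(0)|\leq r_0$ and $|F(\zeta)|\leq r_0$,
\[
F(\zeta+ah)\geq F(\zeta)+\min\Big\{r_0,\frac{a}{C(1+[\zeta])^3}\Big\}.
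\]
\end{lemma}

\begin{proof}
After subtracting a constant, we may assume that $\zeta(0)=0$ and $|F(\zeta)|\leq2r_0$. We prove the inequality \eqref{relabel} below. It is stable under uniform approximation of $\zeta$ by paths with no larger seminorm, so we take $\zeta$ smooth.

\emph{Step 1: regularization.} Near each point of $\Gamma_0$, the set $\cO_0$ is a Lipschitz subgraph in some direction $e$, and there $e\cdot Dw_0\leq-C^{-1}$ a.e. A partition of unity gives $\nu\in C_c^\infty(\R^d;\R^d)$ with $-\nu\cdot Dw_0\geq1$ a.e.\ near $\Gamma_0$. Thus $-\nu\cdot Dw_0+Mw_0^2\geq1$ a.e.\ in $\R^d$ for a large $M$. For small $\eta>0$, the standard mollification $z_0$ of $w_0$ at scale $\eta$ satisfies
\begin{equation}\label{init}
-\nu\cdot Dz_0+Mz_0^2\geq3/4 .
\end{equation}
Following \cite{ES}, let $z$ solve
\[
z_s=\Delta z-\frac{D^2z\,Dz\cdot Dz}{\eta^2+|Dz|^2}+\dot\zeta\sqrt{\eta^2+|Dz|^2},\qquad z(\cdot,0)=z_0 .
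\]
Comparison gives $|Dz|\leq1$ and $|z-\eta\zeta|\leq1$. For fixed $\eta$ the equation is then uniformly parabolic, and $z$ is smooth with bounded derivatives \cite{LSU}. As $\eta\to0$, $z\to w^\zeta$ locally uniformly, by the stability of viscosity solutions.

\emph{Step 2: the gradient bound.} The graph of $z/\eta$ in $\R^{d+1}$ has unit normal $n=(-Dz,\eta)/\sqrt{\eta^2+|Dz|^2}$ and moves with normal velocity $-H+\dot\zeta$. Let $X$ be its position vector, $A=\nabla n$ its Weingarten map, and $(e_i)$ an orthonormal tangent frame. Let $\mathcal H$ be the normal time derivative minus the Laplace-Beltrami operator. The identities $\Delta X=-Hn$, $\partial_sn=\nabla H$ and $\Delta n=\nabla H-|A|^2n$ give $\mathcal HX=\dot\zeta n$ and $\mathcal Hn=|A|^2n$. For $P=X-\zeta n$ the derivative of the path cancels:
\[
\mathcal HP=-\zeta|A|^2n,\qquad\nabla_iP=e_i-\zeta Ae_i .
\]
Set
\[
V(y,y_{d+1})=\Big(\nu(y),\ \frac{M\eta^2y_{d+1}^2-1/4}{\eta}\Big),\qquad\varphi=V(P)\cdot n .
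\]
While $|\zeta|\leq1$ we have $|\eta P_{d+1}|\leq2$, so $DV(P)$ and $D^2V(P)$ are bounded independently of $\eta$. Therefore
\begin{align*}
(\mathcal H-|A|^2)\varphi&=n\cdot\Big(DV\,\mathcal HP-\sum_iD^2V(\nabla_iP,\nabla_iP)\Big)-2\sum_i(DV\,\nabla_iP)\cdot Ae_i\\
&\geq-C_1\big(1+|A|+|\zeta||A|^2\big),
\end{align*}
where $C_1\geq1$ depends only on $\cO_0$. Let $C_2=C_1+4C_1^2$. Choose $s_0=C^{-1}(1+[\zeta])^{-3}$, with $C$ so large that $s_0\leq t_1$, $C_2s_0\leq1/8$ and $C_1|\zeta|\leq1/16$ on $[0,s_0]$. On this interval,
\[
(\mathcal H-|A|^2)\big(\varphi-\tfrac14+C_2s\big)\geq C_2+\tfrac1{16}|A|^2-C_1(1+|A|)\geq0 .
\]
By \eqref{init}, $\varphi\geq1/4$ at $s=0$. For fixed $\eta$, the function $\varphi$ and the coefficients of $\mathcal H-|A|^2$ in graph coordinates are bounded. The maximum principle gives $\varphi>0$ at $s=s_0$, and hence
\[
|Dz|\max|\nu|+M(|z|+\eta)^2\geq1/4\quad\text{at }s=s_0 .
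\]
So there are $r_0,C_3>0$, depending only on $\cO_0$, such that, for small $\eta$, $|Dz(\cdot,s_0)|\geq1/C_3$ wherever $|z(\cdot,s_0)|\leq4r_0$.

\emph{Step 3: conclusion.} Let $\delta=\min\{r_0,as_0/C_3\}$ and $\Theta(y)=y+\delta\min\{1,(3-|y|/r_0)^+\}$. The function $\Theta$ is nondecreasing. Following the gradient lines of $z(\cdot,s_0)$, we find $\cM_{as_0}z(\cdot,s_0)\geq\Theta(z(\cdot,s_0))$. Letting $\eta\to0$ and using \eqref{dil}, we get $w^{\zeta+ah}(\cdot,s_0)\geq\Theta(w^\zeta(\cdot,s_0))$. The first inequality in \eqref{dil}, with $k(s)=a(s-s_0)^+$, now yields
\begin{equation}\label{relabel}
w^{\zeta+ah}(\cdot,t)\geq S^\zeta(s_0,t)\,\Theta(w^\zeta(\cdot,s_0))=\Theta(w^\zeta(\cdot,t)).
\end{equation}
Since $\Theta(y)=y+\delta$ for $|y|\leq2r_0$, the lemma follows.
\end{proof}

\section{The pathwise asymptotics of the Allen-Cahn equation}

We first construct an exact planar front for a small time dependent forcing. Fix $a_0\in(0,1/8)$ and $\mu,k_0,\xi_0>0$ such that
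\begin{gather*}
f'(y)\geq2\mu\ \text{ if }\ \big||y|-1\big|\leq4a_0,\qquad |f(y)|\geq2k_0|y|\ \text{ if }\ |y|\leq1-a_0/4,\\
|q(\xi)|\geq1-a_0\ \text{ if }\ |\xi|\geq\xi_0 .
\end{gather*}
For functions of $\xi$, we write $\|\cdot\|$ for the $C^1(\R)$ norm and $\langle\cdot,\cdot\rangle$ for the $L^2(\R)$ pairing.

\begin{lemma}\label{front}
There are $b_0,\lambda,C>0$ and a function $K\geq0$, supported in $[0,\infty)$ with $\int e^{\lambda s}K(s)ds<\infty$, such that the following holds. To each continuous $b:\R\to[-b_0,b_0]$ correspond a continuous speed $c=\alpha b+N[b]$ and a classical solution $Q=q+v[b]$ of
\begin{equation}\label{Q}
Q_s+c(s)Q_\xi=Q_{\xi\xi}-f(Q)+b(s)\ \text{ in }\ \R\times\R .
\end{equation}
The correspondence commutes with time translations, and $v[0]=0$, $N[0]=0$. For two forcings $b$ and $\tilde b$, at every time,
\begin{gather}
\|v-\tilde v\|\leq K*|b-\tilde b|,\label{v}\\
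|N-\tilde N|\leq C\big(|b|+|\tilde b|+\|v\|+\|\tilde v\|\big)\big(|b-\tilde b|+\|v-\tilde v\|\big),\label{N}\\
Q_\xi\geq0\quad\text{and}\quad Q_\xi+|Q_{\xi\xi}|\leq Ce^{-\lambda|\xi|}.\label{decay}
\end{gather}
If $f$ is odd, then $N[-b]=-N[b]$. For constant $b\to0$, $N[b]=\beta b^2+o(b^2)$.
\end{lemma}

\begin{proof}
The operator $L=-\partial_\xi^2+f'(q)$ is sectorial on $\mathrm{BUC}(\R)$. Zero is a simple eigenvalue, with eigenfunction $q'$, and the rest of the spectrum has real part bounded below by a positive number \cite[Section 5.4]{H}. Hence, for some $\lambda>0$,
\[
\|e^{-sL}g\|\leq k(s)\sup|g|\quad\text{if }\langle g,q'\rangle=0,\qquad\text{where }k(s)=Cs^{-1/2}e^{-2\lambda s}\one_{\{s>0\}}.
\]
With $R(v)=f(q+v)-f(q)-f'(q)v$, equation \eqref{Q} reads
\[
v_s+Lv=\mathcal G(v,b):=b-c\,(q'+v_\xi)-R(v).
\]
We choose $c$ so that $\langle\mathcal G,q'\rangle=0$, that is,
\begin{equation}\label{c}
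c=\alpha b+N,\qquad N=\frac{\alpha b\langle v,q''\rangle-\langle R(v),q'\rangle}{\langle q',q'\rangle-\langle v,q''\rangle}.
\end{equation}
If $|b|,|\tilde b|,\|v\|,\|\tilde v\|\leq r$ with $r$ small, this gives \eqref{N} and
\[
\sup|\mathcal G(v,b)-\mathcal G(\tilde v,\tilde b)|\leq C_1|b-\tilde b|+C_1r\|v-\tilde v\|.
\]
Fix $r$ with $C_1r\int e^{\lambda s}k\leq1/2$, and then $b_0\leq r$ with $C_1b_0\int k\leq r/2$. The map
\[
v\mapsto\int_{-\infty}^se^{-(s-s')L}\mathcal G(v,b)(s')\,ds'
\]
is a contraction of the ball of radius $r$ in $C_b(\R;\mathrm{BUC}^1(\R))$. Its fixed point is $v[b]$, which is a classical solution by parabolic regularity. Iterating the inequality $\|v-\tilde v\|\leq k*(C_1|b-\tilde b|+C_1r\|v-\tilde v\|)$ gives \eqref{v} with $K=C_1\sum_{n\geq0}(C_1r)^nk^{*(n+1)}$. In particular $\|v\|+|c|\leq Cb_0$. We decrease $b_0$ so that
\begin{equation}\label{small}
b_0\leq\min\{\mu a_0,k_0\}\qquad\text{and}\qquad\|v\|\leq\min\Big\{\frac{a_0}4,\ \frac12\min_{|\xi|\leq\xi_0}q'\Big\}.
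\end{equation}

The bounded function $p=Q_\xi$ solves $p_s+cp_\xi-p_{\xi\xi}+f'(Q)p=0$. If $b$ vanishes near $-\infty$, then $p=q'$ there, and $p\geq0$ by the maximum principle. The general case follows by cutting off $b$ and using \eqref{v}. For $|\xi|\geq\xi_0$ we have $f'(Q)\geq2\mu$. After decreasing $\lambda$, comparison gives $p\leq Ce^{-\lambda|\xi|}+Ce^{-\mu(s-s')}$ for all $s'<s$. We let $s'\to-\infty$ and use the interior gradient estimate to obtain \eqref{decay}.

The two symmetries follow from the uniqueness of the fixed point. For constant $b$, the function $v$ is independent of $s$, and $v=bv_1+O(b^2)$, where $Lv_1=1-\alpha q'$. By \eqref{c},
\[
N=\frac\alpha2\Big(\alpha\langle v_1,q''\rangle-\frac12\langle f''(q)v_1^2,q'\rangle\Big)b^2+o(b^2).
\]
Since $L(\xi q')=-2q''$, we have $\langle v_1,q''\rangle=-\frac12\langle1-\alpha q',\xi q'\rangle$. Since $v_1(\pm\infty)=1/f'(\pm1)$, integration by parts gives
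\[
\langle f''(q)v_1^2,q'\rangle=\frac1{f'(-1)}-\frac1{f'(1)}-2\alpha\langle v_1,q''\rangle .
\]
The coefficient of $b^2$ is thus the number $\beta$ in \eqref{ab}.
\end{proof}

We write $y_\pm(s)=Q(\pm\infty,s)$, so that $|y_\pm\mp1|\leq\|v\|$.

\begin{proposition}\label{barrier}
Assume \eqref{f} and \eqref{data}. There are $C_0=C_0(f,d)$ and $\ep_0=\ep_0(f,d,T)>0$ such that the following holds for $\ep<\ep_0$. Let $b:\R\to[-b_0,b_0]$ be continuous, with $b(s)=\ep\dot B^\ep(\ep^2s)$ for $0\leq s\leq T/\ep^2$, and set
\begin{equation}\label{delta}
\zeta^\ep(t)=\ep\int_0^{t/\ep^2}c\,ds,\qquad\theta=C_0\Big(\ep+\max_{[0,C_0|\log\ep|]}|b|\Big),\qquad\delta=\sigma(\theta)+C_0\ep|\log\ep| .
\end{equation}
Then, for $C_0\ep^2|\log\ep|\leq t\leq T$ and with $y_\pm$ evaluated at $t/\ep^2$,
\[
y_--3\ep^2\leq u^\ep\leq y_++3\ep^2\ \text{ everywhere},\qquad|u^\ep-y_\pm|\leq3\ep^2\ \text{ where }\ \pm w^{\zeta^\ep}\geq\delta .
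\]
\end{proposition}

\begin{proof}
We prove the upper bounds. The lower bounds follow by applying them to $-u^\ep$, with the nonlinearity $-f(-\cdot)$ and the forcing $-b$. By \eqref{small} and comparison with constants, $|u^\ep|\leq1+a_0/2$. Let $s_1=|\log\ep|/k_0$ and $t_\ep=\ep^2s_1$, and take $C_0\geq\max\{1,1/k_0\}$.

\emph{Step 1: generation.} We claim that, for a large $C_1$,
\begin{equation}\label{gen}
u_0^\ep\leq-\theta\ \text{ in }\ x+\cB_{C_1\ep|\log\ep|}\qquad\text{implies}\qquad u^\ep(x,t_\ep)\leq-1+a_0/2 .
\end{equation}
On $[0,s_1]$ we have $|b|\leq k_0\min\{\theta,1\}$. Hence $\bar y(s)=\max\{-\theta e^{k_0s},-1+a_0/4\}$ satisfies $\bar y'\geq-f(\bar y)+b$ a.e.\ there, and $\bar y(s_1)=-1+a_0/4$. In the variables $(x/\ep,t/\ep^2)$, the function $(u^\ep-\bar y)^+$ is a subsolution of $z_s=\Delta z+Cz$. Initially it is at most $2$, and it vanishes in a ball of radius $C_1|\log\ep|$. At the center of this ball and at time $s_1$, it is therefore at most $C\exp\big(Cs_1-C_1^2|\log\ep|^2/(8s_1)\big)\leq a_0/4$. This proves \eqref{gen}.

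\emph{Step 2: a one-dimensional supersolution.} Let $r=6\lambda^{-1}\ep|\log\ep|$. Take a smooth nondecreasing $\eta$ which is constant on $(-\infty,r]$ and on $[5r,\infty)$, equals $z-3r$ for $z\in[2r,4r]$, and satisfies $\eta'+r|\eta''|\leq C$. For $t_\ep\leq t\leq T$ define
\[
a(t)=a_0e^{-\mu(t-t_\ep)/\ep^2}+\ep^2,\qquad p(t)=\frac{C_2}\ep\int_{t_\ep}^ta,\qquad G(z,t)=Q\Big(\frac{\eta(z)+p(t)}\ep,\frac t{\ep^2}\Big)+a(t).
\]
For any fixed $C_2$ and small $\ep$, we have $0\leq p\leq r/2$. Since $\dot\zeta^\ep=c/\ep$, equation \eqref{Q} gives
\begin{multline*}
\ep^2(G_t+\dot\zeta^\ep G_z-G_{zz})+f(G)-b=\big[C_2aQ_\xi+f(Q+a)-f(Q)\big]+\ep^2\dot a\\
+\big[c(\eta'-1)Q_\xi+(1-\eta'^2)Q_{\xi\xi}-\ep\eta''Q_\xi\big].
\end{multline*}
The first bracket is at least $2\mu a$. For $|\xi|\geq\xi_0$ this follows from the choice of $a_0$ and $\mu$, and for $|\xi|\leq\xi_0$ it follows from \eqref{small} if $C_2$ is large. The second bracket vanishes for $z\in[2r,4r]$. For other $z$ we have $|\xi|\geq r/(2\ep)$, so it is $O(\ep^3)$ by \eqref{decay}. As $\ep^2\dot a\geq-\mu a$ and $a\geq\ep^2$, we obtain
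\begin{equation}\label{G}
G_t+\dot\zeta^\ep G_z-G_{zz}+\ep^{-2}(f(G)-b)\geq0 .
\end{equation}

\emph{Step 3: a supersolution of \eqref{ac}.} Let $E_t=\{w^{\zeta^\ep}(\cdot,t)\leq-\delta\}$ and $\mathsf d(x,t)=\min\{\operatorname{dist}(x,E_t),5r\}$. We show that the lower semicontinuous function $U=G(\mathsf d,t)$ is a viscosity supersolution. Let $\phi$ touch $U$ from below at $(x_0,t_0)$, and put $z_0=\mathsf d(x_0,t_0)$. By \eqref{G}, it suffices to check that, at this point,
\begin{equation}\label{test}
\phi_t-\Delta\phi\geq(G_t+\dot\zeta^\ep G_z-G_{zz})(z_0,t_0).
\end{equation}

Suppose that $G_z(z_0,t_0)>0$. Then $r<z_0<5r$, and locally $\phi=G(\psi,t)$, where $\psi$ touches $\mathsf d$ from below. Let $y_0\in E_{t_0}$ be nearest to $x_0$. From $\psi(x,t_0)\leq|x-y_0|$ we get $|D\psi|=1$ and $D^2\psi D\psi\cdot D\psi\leq0$ at $(x_0,t_0)$. The indicator of $\{w^{\zeta^\ep}>-\delta\}$ is a supersolution of the level-set equation, and $\psi(y+x_0-y_0,t)-z_0$ touches it from below at $(y_0,t_0)$. Hence $\psi_t\geq\Delta\psi+\dot\zeta^\ep$, which gives \eqref{test}.

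Suppose instead that $G_z(z_0,t_0)=0$. Then $G_{zz}(z_0,t_0)=0$, because $G_z\geq0$. Since $\mathsf d$ is Lipschitz in $x$, it follows that $\Delta\phi\leq0$. Comparison with shrinking spheres gives $\mathsf d(x_0,t_0-s)\leq z_0+O(\sqrt s)$ as $s\downarrow0$. Thus $\phi(x_0,t_0-s)\leq G(z_0,t_0)-sG_t(z_0,t_0)+o(s)$. So $\phi_t\geq G_t$, and \eqref{test} holds again.

\emph{Step 4: comparison.} If $\mathsf d(x,t_\ep)=5r$, then $U(x,t_\ep)\geq1+a_0/2\geq u^\ep(x,t_\ep)$. Otherwise $x$ is within distance $5r$ of $E_{t_\ep}$. Lemma~\ref{mono} and comparison with spheres give
\[
|w^{\zeta^\ep}(\cdot,t_\ep)-w_0|\leq\max_{[0,t_\ep]}|\zeta^\ep|+\sqrt{2(d-1)t_\ep}\leq C\ep|\log\ep| .
\]
If $C_0$ is large, it follows that $w_0<-\sigma(\theta)$ in $x+\cB_{C_1\ep|\log\ep|}$, and so $u_0^\ep<-\theta$ there. By \eqref{gen}, $u^\ep(x,t_\ep)\leq-1+a_0/2\leq U(x,t_\ep)$.

Therefore $u^\ep\leq U$ for $t_\ep\leq t\leq T$. Now $U\leq y_++a$ everywhere, and $U\leq y_-+C\ep^3+a$ on $E_t$. Finally, $a(t)\leq2\ep^2$ for $t\geq C_0\ep^2|\log\ep|$ if $C_0$ is large.
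\end{proof}

\begin{proof}[The proof of Theorem~\ref{pathwise}]
Extend $b(s)=\ep\dot B^\ep(\ep^2s)$ continuously to $\R$, without increasing its supremum norm and with $b=0$ for $s\leq-1$. By \eqref{v}, \eqref{N} and Young's inequality,
\[
\|\zeta^\ep-\alpha(B^\ep-B^\ep(0))\|_T\leq C\ep\int_{-1}^{T/\ep^2}b^2ds\leq C\ep+C\ep\int_0^T|\dot B^\ep|^2dt .
\]
Moreover $|y_\pm\mp1|\leq C\ep\|\dot B^\ep\|_T$, and $|w^{\zeta^\ep}-w|\leq\|\zeta^\ep-\alpha B\|_T$ by Lemma~\ref{mono}. The theorem now follows from Proposition~\ref{barrier}.
\end{proof}

\section{The estimates for Brownian paths}

From now on $B$ is a two-sided Brownian motion, and $B_0=B$. We write
\[
B=B^\perp+Zh,\qquad Z=\frac{B(T+1)-B(-1)}{T+2}.
\]
The Gaussian variable $Z$ is independent of $B^\perp$. Since $\rho$ is even, $\rho_\ell*h=h$ on $[0,T]$ for $\ell\leq1$. For a nonnegative functional $Y$ of the path, set
\[
Y^*(B)=\sup_{a\in\R}\frac{Y(B+ah)}{(1+|a|)^2}.
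\]
The first lemma bounds the probability that $|F|$ is small. It allows a random threshold and a random weight.

\begin{lemma}\label{anti}
Let $\cO_0$ be bounded with Lipschitz boundary, and let $(x,t)\in\R^d\times[t_1,T]$. Let $\zeta$ be either $\alpha B_\ell+mh$ or $\alpha(B_\ell-B_\ell(0))+mh$, with $0\leq\ell\leq1$ and $|m|\leq1$. For all nonnegative functionals $W$ and $Y$,
\[
\E\big[W\one_{\{|F(\zeta)|\leq Y\}}\big]\leq C\|W^*\|_4\big(\|Y^*\|_2+\|\zeta(0)\|_2\big).
\]
\end{lemma}

\begin{proof}
The indicator of $\{Y\geq r_0/2\}\cup\{|\zeta(0)|>r_0\}$ is at most $2(Y+|\zeta(0)|)/r_0$, so the Cauchy-Schwarz inequality takes care of this event.

Fix $B^\perp$ and $n\in\mathbb Z$. Let $A_n$ be the set of values of $Z$ in $[n,n+1]$ for which $|\zeta(0)|\leq r_0$ and $|F(\zeta)|\leq Y<r_0/2$. Let $X$ be one plus the $\frac13$-H\"older seminorm of $B^\perp$ on $J$. For $Z\in[n,n+1]$,
\[
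W\leq(2+|n|)^2W^*(B^\perp),\qquad Y\leq(2+|n|)^2Y^*(B^\perp),\qquad1+[\zeta]\leq C(2+|n|)X .
\]
Increasing $Z$ by $a$ adds $\alpha ah$ to $\zeta$. At two points of $A_n$, the values of $F(\zeta)$ differ by less than $r_0$ and by at most $2(2+|n|)^2Y^*(B^\perp)$. Lemma~\ref{trans} therefore gives
\[
\operatorname{diam}A_n\leq C(2+|n|)^5X^3Y^*(B^\perp).
\]
We integrate against the density of $Z$ and sum over $n$. The remaining part of the expectation is then at most $C\,\E[X^3W^*(B^\perp)Y^*(B^\perp)]$.

On the event $\{|Z|\leq1\}$, which is independent of $B^\perp$, we have $Y^*(B^\perp)\leq4Y^*(B)$. Hence $\|Y^*(B^\perp)\|_2\leq C\|Y^*\|_2$, and likewise $\|W^*(B^\perp)\|_4\leq C\|W^*\|_4$. Since $X$ has moments of all orders, H\"older's inequality finishes the proof.
\end{proof}

The next lemma removes the logarithm. It uses no property of $F$ other than \eqref{top}.

\begin{lemma}\label{nolog}
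There are functionals $W_\ell\geq0$, $0<\ell\leq1$, with $\|W_\ell^*\|_4\leq C\ell^{-1/2}$, such that the following holds. Let $F:C([0,T])\to\R$ be any map satisfying \eqref{top}, and let $\psi\in C^1(\R)$ be nondecreasing with bounded derivative. Then, for $0<\tau\leq1$,
\[
\E\big|\psi(F(B_\tau))-\psi(F(B))\big|\leq C\int_0^\tau\E\big[\psi'(F(B_\ell))W_\ell\big]d\ell .
\]
In particular, $\E|F(B_\tau)-F(B)|\leq C\sqrt\tau$. The constants depend only on $\rho$.
\end{lemma}

\begin{proof}
\emph{Step 1: a majorant for $\partial_\ell B_\ell$.} Let $k(s)=\frac\nu2e^{-\nu|s|}$, with $\nu>0$ so small that $(e^\nu-1)\int|\rho|\leq1/2$. Then $\rho*k\geq k/2$. We rescale all kernels in the same way as $\rho$, and define
\[
Y(s)=(k_\ell'*B)(s)=\int k_\ell(s-s')\,dB(s'),\qquad\phi=\ell^{-1/2}+\ell^{1/2}\,k_\ell*Y^2,\qquad W_\ell=\phi(0).
\]
The process $Y$ is stationary and Gaussian, with variance $C/\ell$, and $\phi$ is $C^1$. Adding $ah$ to $B$ changes $Y$ by at most $|a|$. Hence $W_\ell^*\leq2W_\ell$ and $\|W_\ell^*\|_4\leq C\ell^{-1/2}$.

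Let $\tilde\rho(s)=s\rho(s)$ and $j=\tilde\rho-\nu^{-2}\tilde\rho''$. Then $\tilde\rho=j*k$, $|j|\leq Ck$, and $\partial_\ell\rho_\ell=-(\tilde\rho_\ell)'$. Consequently $\partial_\ell B_\ell=-j_\ell*Y$, and
\begin{equation}\label{major}
|\partial_\ell B_\ell|\leq Ck_\ell*|Y|\leq C\phi\leq C_1\,\rho_\ell*\phi .
\end{equation}

\emph{Step 2: monotonicity.} Fix $\ell$. The functional $G_\ell(B)=F(\rho_\ell*B)$ depends only on $B|_J$ and is Lipschitz in the supremum norm. Such a functional belongs to the Malliavin space $\mathbb D^{1,2}$. Almost surely it is G\^ateaux differentiable along the Cameron-Martin space, and its derivative is the Malliavin derivative $\mathcal DG_\ell$; see \cite[Section 5.11]{Bo}. Since $G_\ell$ commutes with constants, almost surely
\[
\partial_\phi G_\ell:=\frac d{de}\Big|_{e=0}G_\ell(B+e\phi)=\phi(0)+\int_J\mathcal D_sG_\ell\,\phi'(s)\,ds .
\]
By \eqref{major} and \eqref{top}, as $e\to0$,
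\[
G_\ell(B-C_1|e|\phi)-o(|e|)\leq G_{\ell+e}(B)\leq G_\ell(B+C_1|e|\phi)+o(|e|).
\]
Thus $\limsup_{e\to0}|G_{\ell+e}-G_\ell|/|e|\leq C_1\partial_\phi G_\ell$ almost surely. The map $\ell\mapsto G_\ell(B)$ is locally Lipschitz for $\ell>0$ and continuous at $0$. Fubini's theorem gives
\begin{equation}\label{interp}
\E|\psi(G_\tau)-\psi(G_0)|\leq C_1\int_0^\tau\Big(\E[\psi'(G_\ell)W_\ell]+\E\int_J\mathcal D_s\psi(G_\ell)\,\phi'(s)\,ds\Big)d\ell .
\end{equation}

\emph{Step 3: the last term vanishes.} Let $I_n$ denote multiple Wiener integrals. Since $\int k_\ell'=0$,
\[
\phi'(s)=\ell^{1/2}I_2\big(g(s,\cdot,\cdot)\big),\qquad g(s,s_1,s_2)=\int k_\ell'(s-u)\,k_\ell(s_1-u)\,k_\ell(s_2-u)\,du .
\]
The Skorokhod integral of $\one_J\phi'$ is $\ell^{1/2}I_3(\one_{J\times\R^2}\,g)$. Its conditional expectation given $B|_J$ is $\ell^{1/2}I_3(\one_{J^3}\,g)$; see \cite[Sections 1.2 and 1.3]{N}. By duality, the last expectation in \eqref{interp} equals $\ell^{1/2}\E[\psi(G_\ell)I_3(\one_{J^3}\,g)]$. The symmetrization of $g$ is
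\[
-\frac13\int\frac{\partial}{\partial u}\big[k_\ell(s-u)\,k_\ell(s_1-u)\,k_\ell(s_2-u)\big]du=0,
\]
and therefore $I_3(\one_{J^3}\,g)=0$.
\end{proof}

It remains to estimate the motion of the planar front. Assume \eqref{noise} and write $\kappa=\ep/\sqrt\tau$, so that $\ep\leq\kappa\to0$. Let $\Pi$ be the projection of $\R$ onto $[-b_0,b_0]$. We apply Lemma~\ref{front} to the stationary process $b(s)=\Pi(\ep\dot B_\tau(\ep^2s))$, which has mean zero, and define
\begin{equation}\label{mdef}
m_\ep=\frac{\E\,c(0)}\ep=\frac{\E N(0)}\ep,\qquad\cR=\max_{0\leq t\leq T}\Big|\ep\int_0^{t/\ep^2}N\,ds-m_\ep t\Big| .
\end{equation}
The quantities $\zeta^\ep$, $\theta$ and $\delta$ are given by \eqref{delta} for this $b$.

\begin{lemma}\label{drift}
If $K_0$ is large, then \eqref{m} holds and $\|\cR^*\|_2+\|\theta^*\|_2\leq C\kappa$. Moreover, for small $\ep$ and all $s$, $\E\|v(s)\|\leq C\kappa$ and
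\begin{equation}\label{bulk}
\P\big(\min\{|y_+(s)-1|,|y_-(s)+1|\}\geq C^{-1}\kappa\big)\geq3/4 .
\end{equation}
\end{lemma}

\begin{proof}
The variables $\ep\dot B_\tau$ and $\ep^3\ddot B_\tau$ are centered Gaussians with variances $\kappa^2\int\rho^2$ and $\kappa^6\int\rho'^2$. Hence $\|b(s)\|_4\leq C\kappa$ and $\|b(s)-b(0)\|_2\leq C\kappa^3|s|$. By \eqref{v} and \eqref{N}, $\E\|v(s)\|^4\leq C\kappa^4$ and $\|N(s)\|_2\leq C\kappa^2$.

Let $\bar b$ be the constant forcing equal to $b(0)$. By \eqref{v},
\begin{equation}\label{frozen}
\E\|v[b](0)-v[\bar b]\|^2\leq C\kappa^6 .
\end{equation}
Thus $\E N[b](0)=\E N[\bar b]+O(\kappa^4)=(\beta\int\rho^2+o(1))\kappa^2$. If $f$ is odd, then $\E N(0)=0$ because $b$ and $-b$ have the same law. This proves \eqref{m}. The end states $\bar y_\pm$ of the front with forcing $\bar b$ solve $f(\bar y_\pm)=b(0)$, so $|\bar y_\pm\mp1|\geq C^{-1}|b(0)|$. Together with \eqref{frozen} and stationarity, this gives \eqref{bulk}.

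Next let $S=\kappa^{-2}\geq K_0|\log\ep|$. Take a continuous $\varphi:\R\to[0,1]$ equal to $0$ on $(-\infty,-2S]$ and to $1$ on $[-S,\infty)$, and set $\tilde N(s)=N[b\,\varphi(\cdot-s)](s)$. By \eqref{v} and \eqref{N}, $|N-\tilde N|\leq Ce^{-\lambda S}\leq C\ep^3$. The process $\tilde N$ is stationary, and $\tilde N(s)$ depends only on the increments of $B$ in $\ep^2[s-3S,s+S]$.

Cover $[0,T/\ep^2]$ by $n\leq C/\tau$ consecutive blocks of length $4S$. The integral of $|\tilde N-\E\tilde N|$ over one block has $L^2$ norm at most $CS\kappa^2=C$. The integrals of $\tilde N-\E\tilde N$ over the even blocks are independent, and so are those over the odd blocks. We apply Doob's inequality to each family. The contribution of the last, incomplete block is bounded by the maximum of the $n$ absolute integrals, whose $L^2$ norm is at most $C\sqrt n$. This gives
\[
\|\cR\|_2\leq C\ep\sqrt n+C\ep^2\leq C\kappa .
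\]
Adding $ah$ to $B$ changes $b$ and $v$ by at most $C\ep|a|$. By \eqref{N}, it changes $\cR$ by at most
\[
C|a|\,\ep^2\int_0^{T/\ep^2}(|b|+\|v\|)\,ds+C\ep a^2 .
\]
Hence $\|\cR^*\|_2\leq C\kappa$. Finally, if $K_0\geq C_0$, then $\theta\leq C\ep+C\ep\tau^{-1}\max_{[-\tau,2\tau]}|B|$, which gives $\|\theta^*\|_2\leq C\kappa$.
\end{proof}

\section{The rate of convergence}

\begin{proof}[The proof of Theorem~\ref{main}]
Let $\kappa'=\kappa+\ep|\log\ep|$. By Lemma~\ref{drift} and the linearity of $\sigma$, we have $\|(\delta+\cR)^*\|_2\leq C\kappa'$. Since $\sqrt\tau+\kappa\geq2\sqrt\ep$,
\begin{equation}\label{negl}
\ep|\log\ep|=o(\sqrt\tau+\kappa).
\end{equation}

Let $\Omega_\ep=\{\ep\|\dot B_\tau\|_T\leq b_0\}$. On an interval of length $\tau$, $|\dot B_\tau|$ is at most $C/\tau$ times the oscillation of $B$ on the concentric interval of length $3\tau$. Hence, if $K_0$ is large,
\[
\P(\Omega_\ep^c)\leq C\tau^{-1}e^{-1/(C\kappa^2)}\leq C\ep^8 .
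\]
By \eqref{f}, we always have $|u^\ep|\leq1+\ep^{-1}\int_0^T|\dot B_\tau|$, and the right side has $L^2$ norm at most $C\ep^{-2}$. Thus $\Omega_\ep^c$ contributes $O(\ep^2)$ to the expectations below. On $\Omega_\ep$, Proposition~\ref{barrier} applies, $|u^\ep|\leq2$, and
\begin{equation}\label{path}
\|\zeta^\ep-\alpha(B_\tau-B_\tau(0))-m_\ep h\|_T\leq\cR .
\end{equation}

\emph{Step 1: part (ii).} Set $\Lambda=\min\{1,\delta+|F(\zeta^\ep)-F(\alpha B)|\}$ on $\Omega_\ep$, and $\Lambda=1$ elsewhere. By \eqref{path} and Lemma~\ref{mono}, on $\Omega_\ep$,
\[
\Lambda\leq\delta+\cR+T|m_\ep|+\alpha|B_\tau(0)|+|F(\alpha B_\tau)-F(\alpha B)| .
\]
Lemma~\ref{nolog}, applied to $\alpha^{-1}F(\alpha\,\cdot)$, gives $\E\Lambda\leq Cr_\ep$. Since $|w|\leq1$, the event $\{|w(x,t)|>\Lambda\}$ is contained in $\Omega_\ep\cap\{\Lambda<1\}$. On it, Proposition~\ref{barrier} gives $|u^\ep-\chi|\leq\|v(t/\ep^2)\|+3\ep^2$. This proves (ii).

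\smallskip
In the rest of the proof, $\cO_0$ is bounded and Lipschitz. Let $m$ be the projection of $m_\ep$ onto $[-1,1]$, and set
\[
\zeta_1=\alpha(B_\tau-B_\tau(0))+mh,\qquad\chi_1=\sgn F(\zeta_1),\qquad\chi_2=\sgn F(\alpha B+mh).
\]

\emph{Step 2: the upper bound.} Let $\Omega'=\Omega_\ep\cap\{|F(\zeta_1)|>\delta+\cR\}$. Lemma~\ref{anti} gives $\P(\Omega')\geq1-C\kappa'$. If $|m_\ep|\leq1$, then \eqref{path} and Proposition~\ref{barrier} show that
\begin{equation}\label{close}
|u^\ep(x,t)-y_\pm(t/\ep^2)|\leq3\ep^2\quad\text{on }\ \Omega'\cap\{\chi_1=\pm1\}.
\end{equation}
Therefore
\begin{equation}\label{A}
\E|u^\ep-\chi_1|\leq C\kappa'\qquad\text{if }|m_\ep|\leq1 .
\end{equation}
If $m_\ep>1$, we still have $F(\zeta^\ep)\geq F(\zeta_1)-\cR$, and so $u^\ep\geq\chi_1-\|v\|-3\ep^2$ on $\Omega'$. The case $m_\ep<-1$ is symmetric. In all cases,
\begin{equation}\label{A1}
(\sgn m)\,\E(u^\ep-\chi_1)\geq-C\kappa' .
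\end{equation}

Let $F_\ell=F(\alpha B_\ell+mh)$. Take a smooth nondecreasing $\psi$ which equals $\sgn$ outside $[-\sqrt\tau,\sqrt\tau]$ and satisfies $\psi'\leq C/\sqrt\tau$. For $\ell\leq\tau$, Lemma~\ref{anti} gives
\[
\E[\psi'(F_\ell)W_\ell]\leq C\tau^{-1/2}\,\ell^{-1/2}\big(\sqrt\tau+\sqrt\ell\,\big)\leq C\ell^{-1/2}.
\]
Lemma~\ref{nolog}, applied to $\alpha^{-1}F(\alpha\cdot{}+mh)$ and $\psi(\alpha\,\cdot)$, then yields $\E|\psi(F_\tau)-\psi(F_0)|\leq C\sqrt\tau$. Now $\psi(F_0)=\chi_2$ unless $|F_0|\leq\sqrt\tau$, and $\psi(F_\tau)=\chi_1$ unless $|F_\tau|\leq\sqrt\tau+\alpha|B_\tau(0)|$. By Lemma~\ref{anti}, both exceptions have probability at most $C\sqrt\tau$. Hence
\begin{equation}\label{B}
\E|\chi_1-\chi_2|\leq C\sqrt\tau .
\end{equation}

Finally, $\chi_2=\chi$ unless $|F(\alpha B)|\leq T|m|$, so $\E|\chi_2-\chi|\leq C|m|$ by Lemma~\ref{anti}. With \eqref{negl}, \eqref{A} and \eqref{B}, this proves the upper bound when $|m_\ep|\leq1$. When $|m_\ep|>1$, it follows from $\E|u^\ep|\leq C$.

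\smallskip
We turn to the lower bound. Choose $\lambda_0\in(0,1)$ and a ball $\cB_*\subset\{w_0\geq\lambda_0\}$. By comparison with spheres, there are $a_*$ and $R_0$ such that, for $0\leq t\leq T$,
\begin{equation}\label{spheres}
w^{a_*h}(\cdot,t)\geq\lambda_0\ \text{ in }\ \cB_*\qquad\text{and}\qquad w^{a_*h}(\cdot,t)=-1\ \text{ outside }\ \cB_{R_0-1}.
\end{equation}
Fix $R\geq R_0$, and let $\mathcal E$ be the averaged error in \eqref{rate}. We treat the three terms of $r_\ep$ in turn.

\emph{Step 3: the drift.} By comparison with spheres again, there is $M$ such that $\pm F_{x,t}(ah)\geq\lambda_0$ for $\pm a\geq M$, $x\in\cB_R$ and $t\in[t_1,T]$. The event $\{\alpha\|B^\perp\|_T<\lambda_0\}$ has positive probability. On it, the nondecreasing function $a\mapsto\sgn F(\alpha B^\perp+ah)$ passes from $-1$ to $1$ within $[-M,M]$. The density of $\alpha Z$ is bounded below on $[-M-1,M+1]$, and $m(\chi_2-\chi)\geq0$ always. It follows that $(\sgn m)\E(\chi_2-\chi)\geq C^{-1}|m|$. By \eqref{A1} and \eqref{B},
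\begin{equation}\label{L1}
\mathcal E\geq C^{-1}|m|-C(\sqrt\tau+\kappa').
\end{equation}
This settles the case $|m_\ep|>1$. We assume from now on that $|m_\ep|\leq1$.

\emph{Step 4: the displacement of the wells.} For small $\ep$, the intersection of $\Omega'$ with the event in \eqref{bulk}, taken at $s=t/\ep^2$, has probability at least $1/2$. On this intersection, \eqref{close} and \eqref{small} show that the distance from $u^\ep(x,t)$ to $\{-1,0,1\}$ is at least $C^{-1}\kappa-3\ep^2$. Hence
\begin{equation}\label{L2}
\mathcal E\geq C^{-1}\kappa .
\end{equation}

\emph{Step 5: the unresolved part of the noise.} Let $\ell=\vartheta\tau$, where $\vartheta\in(0,1)$ will be fixed below. The constants in this step do not depend on $\vartheta$ until then. Set
\[
g(s)=\sqrt{\ell/2}\,\big(1-|s-t|/\ell\big)^+,\qquad Z'=\int\dot g\,dB,\qquad\tilde B=B-2Z'g .
\]
For small $\ep$, $g$ is supported in $(0,T+1)$. Since $\int\dot g^2=1$, the variable $Z'$ is a standard Gaussian and $\tilde B$ has the law of $B$. Moreover, $Z'$ does not change when a multiple of $h$ is added to $B$.

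We have $|\rho_\tau*g|\leq C\vartheta\sqrt\ell$. Thus $\chi_1(B)=\chi_1(\tilde B)$ unless $|F(\zeta_1)|\leq C|Z'|\vartheta\sqrt\ell$, which has probability at most $C\vartheta\sqrt\ell$ by Lemma~\ref{anti}. Using \eqref{A} for both $B$ and $\tilde B$, we obtain
\begin{equation}\label{refl}
\frac1{|\cB_R|}\,\E\int_{\cB_R}|\chi(B)-\chi(\tilde B)|\,dx\leq2\mathcal E+C\kappa'+C\vartheta\sqrt\ell .
\end{equation}

To bound the left side from below, label the two paths $B^-$ and $B^+=B^-+2|Z'|g$. The event $\{\|\alpha B-a_*h\|_T\leq\lambda_0/2\}$ has probability $p>0$. Its intersection with $\{p/4\leq|Z'|\leq4/p\}$ has probability at least $p/2$. On this intersection, $\|\alpha B^--a_*h\|_T<\lambda_0$ for small $\ep$. By \eqref{spheres}, the set $O=\{w^{\alpha B^-}(\cdot,t)>0\}$ then satisfies $\cB_*\subset O\subset\cB_{R-1}$. By \eqref{dil}, $w^{\alpha B^+}(\cdot,t)>0$ in $O+\cB_r$, where $r=2\alpha|Z'|g(t)\in[C^{-1}\sqrt\ell,1]$. The Brunn-Minkowski inequality gives $|(O+\cB_r)\setminus O|\geq C^{-1}r$.

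The left side of \eqref{refl} is therefore at least $C^{-1}\sqrt\ell$. Fixing $\vartheta$ small, we conclude that
\begin{equation}\label{L3}
\mathcal E\geq C^{-1}\sqrt\tau-C\kappa' .
\end{equation}

By \eqref{L2}, \eqref{L3} and \eqref{negl}, $\sqrt\tau+\kappa'\leq C\mathcal E$. Then \eqref{L1} gives $|m_\ep|\leq C\mathcal E$, and the proof is complete.
\end{proof}

We end by showing that part (i) needs some restriction on the initial front.

\begin{proposition}\label{example}
There is an unbounded $\cO_0$ such that, with $u_0^\ep=w_0$ and $B^\ep=B_\tau$, for all $\ep,\tau>0$ and $t\in(0,T]$,
\[
\sup_{x\in\R^d}\E|u^\ep-\chi|(x,t)\geq1 .
\]
\end{proposition}

\begin{proof}
For each $n\geq1$, divide the slab $\{n^2<x\cdot e_1<(n+1)^2\}$ into slabs of width $1/(2n)$. Let $\cO_0$ be the union of every other one of these thin slabs, and let $x_n=(n^2+n)e_1$. Let $S_n=\pm1$ according to which of the levels $\pm1/(4n)$ is reached first by $\alpha B$ after time $0$.

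The fronts are flat, so they move by $\alpha B$ until they meet. Almost surely $\alpha B$ goes beyond the level $S_n/(4n)$ immediately after reaching it. The phase $S_n$ then fills the $n$th large slab, except possibly within distance $1$ of its faces. It keeps covering $x_n$ as long as the oscillation of $\alpha B$ is less than $n-1$. Hence $\P(\chi(x_n,t)=S_n)\to1$.

On the other hand, $w_0(x_n+\cdot)\to0$ locally uniformly. For fixed $\ep$, it follows that $u^\ep(x_n,t)$ converges in $L^1(\P)$ to the value $y\in L^2(\P)$ at time $t$ of the solution of \eqref{ac} with zero initial datum. Since $\E S_n=0$, Blumenthal's zero-one law shows that $S_n\to0$ weakly in $L^2(\P)$. Therefore $\E|y-S_n|\geq\E[S_n(S_n-y)]\to1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAKM} M. Alfaro, D. Antonopoulou, G. Karali and H. Matano, Generation of fine transition layers and their dynamics for the stochastic Allen-Cahn equation, arXiv:1812.03804.

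\bibitem{BLM} G. Barles, O. Ley and H. Mitake, Short time uniqueness results for solutions of nonlocal and non-monotone geometric equations, Math. Ann. 352 (2012).

\bibitem{BSS} G. Barles, H. M. Soner and P. E. Souganidis, Front propagation and phase field theory, SIAM J. Control Optim. 31 (1993).

\bibitem{BP} G. Bellettini and M. Paolini, Quasi-optimal error estimates for the mean curvature flow with a forcing term, Differential Integral Equations 8 (1995).

\bibitem{Bo} V. I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.

\bibitem{C} X. Chen, Generation and propagation of interfaces for reaction-diffusion equations, J. Differential Equations 96 (1992).

\bibitem{CGG} Y.-G. Chen, Y. Giga and S. Goto, Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations, J. Differential Geom. 33 (1991).

\bibitem{DLN} N. Dirr, S. Luckhaus and M. Novaga, A stochastic selection principle in case of fattening for curvature flow, Calc. Var. Partial Differential Equations 13 (2001).

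\bibitem{EH} K. Ecker and G. Huisken, Mean curvature evolution of entire graphs, Ann. of Math. 130 (1989).

\bibitem{ESS} L. C. Evans, H. M. Soner and P. E. Souganidis, Phase transitions and generalized motion by mean curvature, Comm. Pure Appl. Math. 45 (1992).

\bibitem{ES} L. C. Evans and J. Spruck, Motion of level sets by mean curvature I, J. Differential Geom. 33 (1991).

\bibitem{FM} P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Rational Mech. Anal. 65 (1977).

\bibitem{F} T. Funaki, Singular limit for stochastic reaction-diffusion equation and generation of random interfaces, Acta Math. Sin. (Engl. Ser.) 15 (1999).

\bibitem{FQ} T. Funaki and J. Quastel, KPZ equation, its renormalization and invariant measures, Stoch. Partial Differ. Equ. Anal. Comput. 3 (2015).

\bibitem{GS} P. Gassiat and B. Seeger, The Neumann problem for fully nonlinear SPDE, arXiv:2110.10337.

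\bibitem{H} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LS} P.-L. Lions and P. E. Souganidis, The asymptotics of stochastically perturbed reaction-diffusion equations and front propagation, arXiv:1909.05673.

\bibitem{NV} R. H. Nochetto and C. Verdi, Convergence of double obstacle problems to the generalized geometric motion of fronts, SIAM J. Math. Anal. 26 (1995).

\bibitem{N} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{Sh} W. Shen, Traveling waves in diffusive random media, J. Dynam. Differential Equations 16 (2004).

\bibitem{W} H. Weber, On the short time asymptotic of the stochastic Allen-Cahn equation, Ann. Inst. Henri Poincar\'e Probab. Stat. 46 (2010).

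\bibitem{XZ} W. Xu and S. Zhou, Generalised stochastic curvature flow in $d\geq2$, and sharp interface limit for the stochastic Allen-Cahn equation with nonlinear diffusion, arXiv:2608.11695.

\end{thebibliography}

\end{document}
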